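\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hg}{\hat{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
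\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ev}{ev}

\title[Static stability and scalar curvature rigidity]{Static stability and scalar curvature rigidity of open Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for an open Einstein manifold to admit no small, compactly supported, volume-preserving perturbation with larger scalar curvature. It needs neither the warped product assumption nor the eigenvalue assumption of Dahl and Kr\"oncke. It is always necessary, and it is sufficient under a topological condition which cannot be omitted. On complete manifolds it is equivalent to linear stability. In particular, a complete noncompact Ricci-flat manifold is rigid if and only if it is linearly stable. On incomplete manifolds linear stability is neither necessary nor sufficient, and one implication in the theorem of Dahl and Kr\"oncke has to be corrected.
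\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A Riemannian metric is scalar curvature rigid if a change of the metric on a compact set cannot raise the scalar curvature at one point without lowering it at another. The positive mass theorem shows that Euclidean space has this property. The round hemisphere does not \cite{BMN}, but it regains a local version of it once the volume is constrained \cite{MT}. Dahl and Kr\"oncke \cite{DK} related the rigidity of a general Einstein manifold to the spectrum of its Einstein operator $\Delta_E=\nabla^*\nabla-2\Ro$. We begin by recalling their result on open manifolds.

Unless stated otherwise, $(M,\hg)$ is a connected noncompact manifold without boundary, of dimension $n\geq3$, with $\ric^{\hg}=\sigma\hg$. It need not be complete. A \emph{perturbation supported in} a compact set $K$ is a smooth metric $g$ with
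\[
g=\hg\ \text{ on }M\setminus K,\qquad \vol(K,g)=\vol(K,\hg).
\]
We say that $\hg$ is \emph{scalar curvature rigid} (SCR) if, for every $K$, some $C^\infty$-neighborhood of $\hg$ contains no perturbation supported in $K$ with $\scal^g\geq n\sigma$ and $\scal^g\not\equiv n\sigma$. Let $\mu_1$ be the infimum of $(\Delta_Eh,h)_{L^2}$ over all smooth compactly supported transverse traceless tensors (TT-tensors) of unit $L^2$-norm. The manifold is \emph{linearly stable} if $\mu_1\geq0$.

Theorem 1.9 of \cite{DK} states that $\hg$ is SCR if and only if it is linearly stable, under two assumptions:
\begin{itemize}
\item[(A)] The metric is not locally a warped product.
\item[(B)] For $\sigma>0$, $M$ is the interior of a compact manifold with boundary whose first nonzero Neumann eigenvalue exceeds $n\sigma/(n-1)$.
\end{itemize}
Theorem 1.8 of \cite{DK} is the analogous statement without the volume constraint, for Ricci-flat manifolds with no nonconstant linear function.

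In this paper we characterize rigidity without (A) and (B). For this, linear stability has to be replaced by another condition. The two conditions agree on complete manifolds. On incomplete manifolds they differ even under (A) and (B), and there linear stability does not imply rigidity.

\subsection{Open Einstein manifolds}

Let $L$ be the linearization of the scalar curvature at $\hg$. A \emph{potential} is a function $f$ with $L^*f=\kappa_f\hg$ for a constant $\kappa_f$. These are the $V$-static potentials of \cite{CEM}. They form a finite-dimensional space $\cK$ which contains the constants, and under (A) it contains nothing else. Let $\cK_+$ be the set of potentials with $f\geq0$ and $f\not\equiv0$. For metrics $g$ which agree with $\hg$ outside a compact set, define
\[
F_f(g)=\int_M f(\scal^g-n\sigma)\,dV^g-2\kappa_f\int_M(dV^g-dV^{\hg}).
\]
Then $\hg$ is a critical point of $F_f$. We put $Q_f=-2D^2_{\hg}F_f$ and
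\[
\cZ=\Big\{h\in C_c^\infty(S^2M)\ \Big|\ Lh=0,\ \int_M\tr h\,dV^{\hg}=0\Big\}.
\]
An explicit formula for $Q_f$ is given in \eqref{eq:Q}.

\begin{defn}
The manifold $(M,\hg)$ is \emph{statically stable} if for every $h\in\cZ$ there is an $f\in\cK_+$ with $Q_f(h)\geq0$.
\end{defn}

Under (A), this means that $Q_1\geq0$ on $\cZ$, while linear stability means that $Q_1\geq0$ on the TT-tensors in $\cZ$.

Call a symmetric two-tensor \emph{trivial} if it is a Lie derivative of $\hg$ along some vector field, with no condition on the support of the field. Call it \emph{locally trivial} if this holds near each point. We will use the following condition.
\begin{itemize}
\item[(T)] Every smooth, compactly supported, locally trivial tensor is trivial.
\end{itemize}
It says that $H^1_c\to H^1$ vanishes for cohomology with coefficients in the sheaf of Killing fields.

\begin{thm}\label{thm:open}
For an open Einstein manifold $(M,\hg)$, consider the following statements.
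\begin{itemize}
\item[(i)] $(M,\hg)$ is statically stable.
\item[(ii)] $(M,\hg)$ is SCR.
\item[(iii)] For every compact $K$ there is a $C^\infty$-neighborhood of $\hg$ in which all perturbations supported in $K$ with $\scal^g\equiv n\sigma$ are Einstein.
\item[(iv)] For every compact $K$ there is a $C^1$-neighborhood of $\hg$ in which every perturbation supported in $K$ with $\scal^g\geq n\sigma$ is, on a neighborhood of $K$, the pullback of $\hg$ by an embedding into $M$.
\end{itemize}
Each of (ii), (iii), (iv) implies (i). If (T) holds, all four statements are equivalent.
\end{thm}

\begin{rem}
Condition (T) passes to open subsets. It holds if the fundamental group is finite, if a subgroup of finite index comes from infinity, or if there are no local Killing fields, see Proposition \ref{prop:T}. In particular, the four statements are equivalent on every open subset of a complete Einstein manifold with $\sigma>0$, and on every open subset of a complete noncompact Ricci-flat manifold.
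\end{rem}

\begin{rem}\label{rem:free}
For $\sigma=0$ the theorem also holds without the volume constraint. One then keeps only the potentials with $\kappa_f=0$ and omits the condition $\int\tr h=0$. The proofs are the same, with the volume and the total trace deleted throughout.
\end{rem}

\begin{rem}
One cannot require in (iii) that $g$ is isometric to $\hg$. If $M$ is the complement of two disjoint closed balls in $\R^n$, then translating one ball gives flat perturbations which are not isometric to $\hg$.
\end{rem}

Weighting the scalar curvature with a potential is an established method. It was used for spherical caps by Brendle and Marques \cite{BM}, and for small balls in static and $V$-static spaces by Qing and Yuan \cite{QY} and Yuan \cite{Yu}. Gong and Wei \cite{GW} recently proved the local rigidity of all caps smaller than a hemisphere. They restrict the second variation to the linearized constraints and use a compactness argument, and our proof of (i)$\Rightarrow$(iv) follows the same pattern. Jouttij\"arvi \cite{Jo} observed, for different boundary conditions, that TT-tensors are not the natural space for stability on a manifold with boundary. Allowing the multiplier $f$ to depend on $h$ is standard in constrained optimization \cite{BS}. The construction of perturbations from an unstable tensor extends \cite[Theorem 4.1]{DK}.

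\subsection{Complete Einstein manifolds}

On complete manifolds, TT-tensors are enough. No assumption on the geometry at infinity is needed, and warped products are allowed.

\begin{thm}\label{thm:complete}
For a complete noncompact Einstein manifold the following are equivalent.
\begin{itemize}
\item[(i)] It is linearly stable.
\item[(ii)] It is statically stable.
\item[(iii)] $\Delta_E\geq0$ on all compactly supported symmetric two-tensors.
\end{itemize}
Moreover, (T) holds if $\sigma=0$ or $\mu_1>0$.
\end{thm}

\begin{cor}\label{cor:complete}
A complete noncompact Ricci-flat manifold is SCR, with or without the volume constraint, if and only if it is linearly stable. A complete noncompact Einstein manifold with $\sigma<0$ is SCR if $\mu_1>0$, and is not SCR if $\mu_1<0$. In these rigid cases, the perturbations in Theorem \ref{thm:open}(iv) are isometric to $\hg$.
\end{cor}

The only complete case that we do not decide is the one in which $\sigma<0$, $\mu_1=0$ and (T) fails. For earlier results under asymptotically locally Euclidean or asymptotically hyperbolic conditions, see \cite{KY} and the survey \cite{Kr25}. The Schwarzschild--Tangherlini metrics are treated by Delay \cite{De26}.

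\subsection{Counterexamples}

One would like linear stability to characterize rigidity on every open Einstein manifold, or failing that, Theorem \ref{thm:open} to hold without (T). The first statement is false in both directions, and the second is false as well.

\begin{thm}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[(a)] Let $N^n$ be an Einstein manifold in which no open set is a warped product over an interval. There is a compact $n$-manifold with boundary, isometrically immersed in $N$, whose interior satisfies (A), (B) and $\mu_1>0$, but is not SCR.
\item[(b)] For $p,q\geq2$ and $6\leq p+q\leq8$, the Ricci-flat cone over $S^p\times S^q$ is SCR, although it is linearly unstable.
\item[(c)] There is an open manifold, locally isometric to $S^2\times S^2$, which is statically stable but not SCR.
\end{itemize}
\end{thm}

In (a) one can take for $N$ the complex projective plane, the Eguchi--Hanson space or the complex hyperbolic plane, since a four-dimensional Einstein warped product over an interval has constant curvature.

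\begin{rem}
Part (a) contradicts the implication (i)$\Rightarrow$(ii) in Theorems 1.8 and 1.9 of \cite{DK}. The proof of \cite[Theorem 7.1]{DK} splits a tensor which vanishes to infinite order at the boundary into conformal, trivial and TT parts with the same property. This amounts to solving an elliptic system with zero Cauchy data, which is not possible in general. The opposite implications in \cite{DK} and the results there on closed manifolds are not affected by the example.
\end{rem}

\section{Conventions and variation formulas}

Operators, norms and integrals refer to $\hg$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and its norm, and we identify vector fields with one-forms. The signs are those of \cite{Be,DK}: $\Delta=\nabla^*\nabla$, $\delta=-\operatorname{div}$, $\Ro\hg=\ric$, and $2\delta^*X$ is the Lie derivative of $\hg$ along $X$. Let $\beta=\delta+\frac12d\tr$.

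\subsection{First and second variations}

Put $G(g)=\ric^g-\frac12\scal^gg+\frac{n-2}2\sigma g$ and $P=2D_{\hg}G$. By \cite[Theorem 1.174]{Be},
\begin{equation}\label{eq:LP}
\begin{gathered}
Lh=\Delta\tr h+\delta\delta h-\sigma\tr h,\qquad L^*f=\nabla^2f+(\Delta f-\sigma f)\hg,\\
Ph=\Delta_Eh-2\delta^*\beta h-(Lh)\hg .
\end{gathered}
\end{equation}
The operator $P$ is formally self-adjoint, and
\[
L\delta^*=0,\qquad P\delta^*=0,\qquad \delta P=0,\qquad \tr P=-(n-2)L .
\]
So $P$ maps $\ker L$ to TT-tensors. We also use the standard commutation rules. The maps $\tr$, $L$ and $u\mapsto u\hg$ intertwine $\Delta_E$ with $\Delta-2\sigma$. The maps $\delta$ and $\delta^*$ intertwine it with $\nabla^*\nabla-\sigma=2\beta\delta^*$. As $L(u\hg)=((n-1)\Delta-n\sigma)u$, it follows that
\begin{equation}\label{eq:Theta}
L\Theta=0,\qquad\text{where}\quad \Theta h=((n-1)\Delta_E+(n-2)\sigma)h-(Lh)\hg .
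\end{equation}
In the same way, $\Theta^*=(n-1)\Delta_E+(n-2)\sigma-L^*\tr$ maps divergence-free tensors to TT-tensors.

The operator $P\Theta$ takes values in TT-tensors, compare \cite{De23}. Its principal symbol at $\xi$ is $(n-1)|\xi|^4$ on trace-free tensors which annihilate $\xi$. Hence every open set supports a nonzero TT-tensor, and therefore an infinite-dimensional space of them.

A potential satisfies
\begin{equation}\label{eq:hess}
\nabla^2f=\theta\hg,\qquad\theta=-\frac{\kappa_f+\sigma f}{n-1}.
\end{equation}
It is thus determined, on a connected set, by $\kappa_f$ and its $1$-jet at one point. In particular $\dim\cK\leq n+2$.

\begin{lem}\label{lem:second}
Let $f\in\cK$ and write $\tau=\tr h$. Then $Q_f(h,k)=(P_fh,k)$, where
\begin{equation}\label{eq:Pf}
\begin{split}
(P_fh)_{ij}={}&f(Ph)_{ij}+(\nabla_ih_{jk}+\nabla_jh_{ik}-\nabla_kh_{ij})\nabla^kf\\
&+2(\ip{\beta h}{df}-\theta\tau)\hg_{ij}+2\theta h_{ij}.
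\end{split}
\end{equation}
Moreover $P_f\delta^*X=L^*(Xf)$, and
\begin{equation}\label{eq:Q}
\begin{split}
Q_f(h)={}&\int f\big(|\nabla h|^2-2\ip{\Ro h}{h}-2|\delta h|^2-2\ip{\delta h}{d\tau}-|d\tau|^2+\sigma\tau^2\big)\\
&+\int\big(h(4\delta h+d\tau,df)+\tau\ip{\delta h}{df}-2\theta\tau^2\big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The $L^2(g)$-gradient of $F_f$ is
\[
-fG(g)+\nabla^gdf+(\Delta^gf-\sigma f-\kappa_f)g,
\]
which vanishes at $\hg$. Its linearization in $g$ is $-\frac12P_f$. For a fixed value of $\kappa_f$, the gradient is natural in the pair $(g,f)$. Differentiating along the flow of $X$ gives $P_f\delta^*X=L^*(Xf)$. Formula \eqref{eq:Q} follows from \eqref{eq:Pf} by integration by parts, using \eqref{eq:hess}.
\end{proof}

We use \eqref{eq:Q} to define $Q_f$ on compactly supported $H^1$-tensors.

\begin{lem}\label{lem:taylor}
Let $g=\hg+h$, where $h$ is supported in a fixed compact set and $|h|\leq\frac12$. Then
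\begin{equation}\label{eq:taylor1}
(\scal^g-n\sigma)\frac{dV^g}{dV}=Lh+\delta e_1+e_2
\end{equation}
with $|e_1|\leq C|h||\nabla h|$ and $|e_2|\leq C(|h|^2+|\nabla h|^2)$. For $f\in\cK$,
\begin{equation}\label{eq:taylor2}
|F_f(g)+\tfrac14Q_f(h)|\leq C_f\|h\|_{C^0}\|h\|_{H^1}^2 .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:taylor1} has the form $\delta(a(h)\nabla h)+b(h)(\nabla h,\nabla h)+c(h)$ with smooth coefficients. Expanding these at $h=0$ gives \eqref{eq:taylor1}. After one integration by parts, the integrand of $F_f$ is a polynomial of degree two in $\nabla h$ whose coefficients are smooth in $h$. Its expansion gives \eqref{eq:taylor2}.
\end{proof}

\subsection{Locally trivial tensors}

Einstein metrics are analytic in harmonic coordinates \cite[Theorem 5.26]{Be}. The following argument is due to Nomizu \cite{No} in the case $k=0$.

\begin{lem}\label{lem:nomizu}
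Let $k$ be an analytic tensor on a strongly convex ball. If $k=\delta^*X$ near one point $y$, then $X$ extends to a solution on the ball.
\end{lem}

\begin{proof}
The field $X$ is analytic, since $\delta\delta^*$ is elliptic. The Ricci identity expresses $\nabla^2X$ linearly in $X$ and $\nabla k$. Solving the resulting linear ordinary differential equation along the geodesics from $y$ extends $X$ analytically. The identity $\delta^*X=k$ persists by analyticity.
\end{proof}

Thus local Killing fields can be continued along all paths, and a locally trivial tensor is trivial on every simply connected open set.

We also consider locally trivial tensors of class $H^1$, with local primitives of class $H^1$. Let $h$ be such a tensor with compact support. Choose local primitives $X_a$, with the primitive $0$ on $M\setminus\supp h$, and a subordinate partition of unity $\chi_a$. Since the $X_a-X_b$ are Killing fields, the compactly supported tensor
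\begin{equation}\label{eq:smoothing}
h-\delta^*\Big(\sum\chi_aX_a\Big)
\end{equation}
is smooth and locally trivial. So (T) implies that $h$ is trivial.

\begin{prop}\label{prop:T}
Condition (T) holds on every open subset of a connected Einstein manifold $N$ with one of the following properties.
\begin{itemize}
\item[(a)] $\pi_1(N)$ is finite, or the universal cover $\tilde N$ has no nonzero Killing field.
\item[(b)] For every compact $K\subset N$ there is a nonempty connected open set $U\subset N\setminus K$ such that the image of $\pi_1(U)$ has finite index in $\pi_1(N)$.
\item[(c)] $N$ is complete, noncompact and Ricci-flat.
\end{itemize}
\end{prop}

\begin{proof}
Extend the given tensor $h$ by zero to $N$. Its lift to $\tilde N$ equals $\delta^*X$ for some $X$. If $X$ is invariant under a subgroup of finite index in the deck group, then the average of its translates descends to $N$. This proves (a). For (b), take $K=\supp h$ and subtract a Killing field so that $X$ vanishes on one component of the preimage of $U$. Then $X$ is invariant under the stabilizer of that component.

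Property (c) implies (b) by Sormani's work \cite{So}. Here is a direct proof. Let $\gamma$ be a ray from $p$, let $K$ be the closed ball of radius $R$ about $p$, and let $U$ be the component of $N\setminus K$ containing the tail of $\gamma$. Suppose that the preimage of $U$ has three different components $U_1,U_2,U_3$. Each $U_i$ contains the tail of a lift of $\gamma$, whose Busemann function $b_i$ is Lipschitz and subharmonic \cite{CG}.

Let $d$ be the distance to the fiber over $p$. Then $b_i\leq d$ everywhere. Outside $U_i$ we have $b_i\leq2R-d$, since every path into $U_i$ meets the preimage of $K$. Hence $b=b_1+b_2+b_3\leq4R-d$. A maximizing sequence for $b$ can therefore be moved into a compact set by deck transformations. The corresponding translates of $b$ subconverge to a subharmonic function which attains its maximum, and so is constant. It is also bounded above by $4R-d$, which is impossible. So the index in (b) is at most two.
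\end{proof}

\section{The underdetermined linear equation}

A \emph{domain} is a connected, relatively compact open set $\Omega\subset M$ with smooth boundary. Let $H^m_\Omega$ be the space of $H^m$-sections supported in $\overline\Omega$. It contains $C_c^\infty(\Omega)$ as a dense subspace, and its dual is $H^{-m}(\Omega)$. We call $\Omega$ \emph{large} if every potential on $\Omega$ extends to $M$. Along an exhaustion by domains, the dimension of the space of potentials is nonincreasing. So every compact set lies in a large domain.

Put $\bL h=(Lh,\int\tr h)$. For a function $\phi$, a number $c$ and $f\in\cK$, let
\[
\ip{(\phi,c)}{f}=\int f\phi-\kappa_fc .
\]
Let $\cY^m\subset H^m_\Omega\times\R$ be the annihilator of $\cK$. Then $\bL$ maps $H^{m+2}_\Omega$ into $\cY^m$. Solvability results of the next kind are known, see \cite{CEM,De12,IMOT}. We prove the form that we need.

\begin{prop}\label{prop:inverse}
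Let $\Omega$ be a large domain. There is a pseudodifferential operator $B$ of order $-2$, from functions to symmetric two-tensors, which preserves support in $\overline\Omega$ and satisfies $LB=1+\mathcal R$ on functions supported there, with $\mathcal R$ of order $-1$. For each integer $m\geq-1$, the map $\bL:H^{m+2}_\Omega\to\cY^m$ has a bounded right inverse $S$ with values in $BH^m_\Omega+C_c^\infty(\Omega)$. If $y$ is smooth, so is $Sy$.
\end{prop}

\begin{proof}
We use the Bogovski\u\i\ operators \cite[Section 3]{CM}. Given $\eta\in C_c^\infty(\R^n)$ of integral one, these are pseudodifferential operators $T^1,\dots,T^n$ of order $-1$ such that $\partial_iT^iu=u-\eta\int u$ for compactly supported $u$. The support of $T^iu$ lies in the convex hull of $\supp u$ and any ball containing $\supp\eta$.

Cover $\overline\Omega$ by finitely many coordinate balls, in each of which $\Omega$ is the whole ball or a half ball. In each chart choose $\eta$ supported in a small ball in $\Omega$. With a partition of unity $\chi_a$ near $\overline\Omega$, let $\pi$ be the sum of the tensors whose components in the chart $a$ are the symmetrizations of $T^iT^j(\chi_au)$. Set $Bu=\pi-\frac1{n-1}(\tr\pi)\hg$. Then $LBu=\delta\delta\pi-\sigma\tr Bu$, so $B$ has the stated properties.

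By Rellich's theorem, $\bL B:H^m_\Omega\to\cY^m$ has closed range of finite codimension. A functional $(f,c)$ which annihilates $\bL C_c^\infty(\Omega)$ satisfies $L^*f+c\hg=0$ on $\Omega$. The trace of this equation is elliptic, so $f$ is smooth and comes from $\cK$. Hence $\bL C_c^\infty(\Omega)$ is dense in $\cY^m$. There is therefore a finite-dimensional $V\subset C_c^\infty(\Omega)$ such that $(u,v)\mapsto\bL(Bu+v)$ maps $H^m_\Omega\times V$ onto $\cY^m$. A right inverse of this map gives $S$. If $u+\mathcal Ru+Lv$ is smooth, then $u$ is smooth by iteration.
\end{proof}

The same proof works for $L$ in place of $\bL$, with $\ker L^*$ in place of $\cK$. It also works for $n=2$.

\begin{cor}\label{cor:density}
Let $\Omega$ be a large domain and let $\cZ_\Omega$ be the kernel of $\bL$ in $H^1_\Omega$. Then $\cZ\cap\cZ_\Omega$ is dense in $\cZ_\Omega$. A bounded functional on $H^1_\Omega$ which vanishes on $\cZ_\Omega$ equals $L^*v+c\hg$ on $\Omega$, for some $v\in H^1(\Omega)$ and $c\in\R$.
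\end{cor}

\begin{proof}
Take $m=-1$. If $h_j\in C_c^\infty(\Omega)$ converge to $h\in\cZ_\Omega$, then so do $h_j-S\bL h_j\in\cZ$. A functional $\ell$ as in the statement equals $(\ell\circ S)\circ\bL$, and $\ell\circ S$ extends to $H^{-1}_\Omega\times\R$.
\end{proof}

\section{Perturbations with prescribed scalar curvature}

\begin{thm}\label{thm:prescribe}
Suppose that $h\in\cZ$ satisfies $Q_f(h)<0$ for all $f\in\cK_+$, and let $\rho\in C_c^\infty(M)$. Then there is a domain $\Omega$ with the following property. For every $l$ there are non-Einstein perturbations $g_t$ supported in $\overline\Omega$, defined for small $t>0$, such that
\[
\scal^{g_t}=n\sigma+t^2\rho,\qquad g_t\to\hg\ \text{ in }C^l\text{ as }t\to0 .
\]
If $\cK=\R$, then $\Omega$ can be any domain containing the supports of $h$ and $\rho$.
\end{thm}

\begin{proof}
Define a quadratic map $q:\cZ\to\cK^*$ by $q(w)(f)=Q_f(w)$.

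{\bf Step 1: Solving the quadratic equation.}
The functional $-q(h)$ is positive on $\cK_+$. By duality of convex cones, it lies in the interior of the cone generated by the evaluations $\ev_p$, $p\in M$. So it is a combination, with positive coefficients, of evaluations at finitely many distinct points $p_i$ which span $\cK^*$. This remains true if the $\ev_{p_i}$ are replaced by nearby functionals.

Choose TT-tensors $h_i$ supported in small disjoint balls about the $p_i$, with $\|\nabla h_i\|=1$ and $Q_f(h,h_i)=0$ for all $f\in\cK$. This is possible because the last requirement consists of finitely many linear conditions. By \eqref{eq:Q} and the Poincar\'e inequality, $q(h_i)\to\ev_{p_i}$ as the balls shrink. Therefore
\[
q\Big(h+\sum a_ih_i\Big)=q(h)+\sum a_i^2q(h_i)
\]
vanishes for some $a_i\neq0$. Let $W$ be the span of $h$ and the $h_i$. Then $q|_W$ is a submersion at $w=h+\sum a_ih_i$. Since $Q_1(h_1)>0$, we have $Ph_1\neq0$. After changing the sign of $a_1$ if necessary, $Pw\neq0$.

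The image of a neighborhood of $w$ contains a neighborhood of $0$. By homogeneity we find $w_0\in W$ such that $q|_W$ is a submersion at $w_0$, and
\[
Pw_0\neq0,\qquad Q_f(w_0)=-4\int f\rho\quad\text{for all }f\in\cK .
\]
Let $\Omega$ be a large domain containing all supports. If $\cK=\R$, then every domain is large and one arbitrary point $p_1$ suffices.

{\bf Step 2: Solving the full equation.}
Fix $m>l+n/2+1$ and a complement $E$ of $\cY^m$ in $H^m_\Omega\times\R$. The pairing identifies $E$ with $\cK^*$. For $(w,s)\in W\times\R$, consider the equation
\[
\Big(\scal^g-n\sigma,\ 2\int(dV^g-dV)\Big)=(s\rho,0)+z,\qquad g=\hg+w+Sy,
\]
with unknowns $(y,z)\in\cY^m\times E$. Its linearization in $(y,z)$ at the origin is the isomorphism $(y,z)\mapsto y-z$, and $\bL w=0$. The implicit function theorem gives a solution depending smoothly on $(w,s)$, with $y,z=O(|w|^2+|s|)$. By \eqref{eq:taylor2},
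\[
\ip{z(tw,t^2)}{f}=-t^2\Big(\tfrac14Q_f(w)+\int f\rho\Big)+O(t^3).
\]
So $t^{-2}z(tw,t^2)$ extends smoothly to $t=0$, where $w_0$ is a regular zero. We obtain a curve $w(t)$ with $w(0)=w_0$ and $z(tw(t),t^2)=0$. The corresponding metrics $g_t=\hg+tw_0+O(t^2)$ have the required scalar curvature and volume. They are not Einstein, since $G(g_t)=\frac t2Pw_0+O(t^2)$.

{\bf Step 3: Regularity.}
Write $k=g_t-\hg=Bu+v$ with $u\in H^m_\Omega$ and $v$ smooth. We have
\[
t^2\rho=Lk+a(k)\nabla^2k+b(k,\nabla k)
\]
with smooth $a,b$ and $a(0)=0$. The operator $A=\nabla^2B$ has order zero. For small $t$, the operator $1+a(k)A$ is therefore invertible on both $H^0_\Omega$ and $H^1_\Omega$.

Suppose that $u\in H^j_\Omega$ with $j\geq m$. Then $k\in H^{j+2}_\Omega$, and the equation gives $(1+a(k)A)u\in H^{j+1}_\Omega$. Let $D$ be a product of $j$ covariant derivatives along smooth vector fields. The commutator $[D,A]$ has order $j-1$, and $H^j$ is an algebra. Hence $(1+a(k)A)Du\in H^1_\Omega$, and so $Du\in H^1_\Omega$. By induction, $u$ and $g_t$ are smooth.
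\end{proof}

\section{Scalar curvature rigidity}

\subsection{Null directions of the second variation}

\begin{lem}\label{lem:continuation}
Let $U\subset M$ be open and connected, $f\in\cK_+$ and $c\in\R$. Suppose that $h,v\in H^1_{\rm loc}(U)$ satisfy
\[
Lh=0,\qquad P_fh=L^*v+c\hg .
\]
If $h$ vanishes on a nonempty open set, then it is locally trivial on $U$.
\end{lem}

\begin{proof}
At a zero of $f$ we have $df=0$. Then $\theta\neq0$ at that point, since otherwise $f\equiv0$ by \eqref{eq:hess}. So the zeros are isolated, and $U'=U\cap\{f>0\}$ is connected.

On a small ball in $U'$, solve $(\nabla^*\nabla-\sigma)Y=2\beta h$. Put $k=h-\delta^*Y$ and $w=v-Yf$. Then $\beta k=0$ and $Lk=0$, so $Pk=\Delta_Ek$, and this tensor is trace-free. By Lemma \ref{lem:second}, $P_fk=L^*w+c\hg$. This equation and its trace have the principal parts
\[
f\Delta k-\nabla^2w-(\Delta w)\hg\qquad\text{and}\qquad(n-1)\Delta w .
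\]
They form a triangular elliptic system with analytic coefficients, so $k$ is analytic. By Lemma \ref{lem:nomizu}, the open set of points near which $h$ is trivial is closed in $U'$. It is nonempty, so it equals $U'$.

A small punctured ball about a zero of $f$ is simply connected, so $h=\delta^*X$ there. By Korn's inequality, $X$ is of class $H^1$ on each half ball. A point is removable for $H^1$, so $h=\delta^*X$ on the whole ball.
\end{proof}

\begin{prop}\label{prop:null}
Let $(M,\hg)$ be statically stable. Let $h$ be a compactly supported $H^1$-tensor with $\bL h=0$ and $Q_f(h)\leq0$ for all $f\in\cK_+$. Then $h$ is locally trivial.
\end{prop}

\begin{proof}
Choose a large domain $\Omega\supset\supp h$. The set $\Lambda=\{f\in\cK_+\mid\int_\Omega f=1\}$ is compact and convex. Suppose that none of the functionals $Q_f(h,\cdot)$, $f\in\Lambda$, vanishes on $\cZ_\Omega$. Separating them from zero, we find $k\in\cZ_\Omega$ with $Q_f(h,k)\leq-1$ for all $f\in\Lambda$. For small $\epsilon>0$,
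\[
\max_{f\in\Lambda}Q_f(h+\epsilon k)\leq-2\epsilon+C\epsilon^2<0 .
\]
By the density in Corollary \ref{cor:density}, this contradicts static stability. So $Q_f(h,\cdot)$ vanishes on $\cZ_\Omega$ for some $f\in\Lambda$. The same corollary gives $P_fh=L^*v+c\hg$ on $\Omega$, and Lemma \ref{lem:continuation} applies.
\end{proof}

\subsection{The nonlinear problem}

\begin{thm}\label{thm:rigid}
If $(M,\hg)$ is statically stable and satisfies (T), then statement (iv) of Theorem \ref{thm:open} holds. If $M$ is also complete, the perturbations in that statement are isometric to $\hg$.
\end{thm}

\begin{proof}
Fix a domain $\Omega\supset K$ and an exponent $p>n$.

{\bf Step 1: Fixing the gauge.}
Let $\cG\subset L^2(\Omega)$ consist of the tensors $\delta^*X$ for which $X\in H^1_{\rm loc}(M)$ is Killing on $M\setminus\overline\Omega$ and $\int_\Omega\delta X=0$. The Killing fields on $M\setminus\overline\Omega$ form a finite-dimensional space, and they continue across $\partial\Omega$ by Lemma \ref{lem:nomizu}. Hence
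\[
\cG=\delta^*H^1_\Omega\oplus\delta^*\fX,
\]
where $\fX$ is a finite-dimensional space of smooth fields which are Killing near $M\setminus\Omega$, and $\delta^*$ is injective on $H^1_\Omega\oplus\fX$. Choose an open set $\Omega_0\Subset\Omega$ containing $K$ and the supports of the tensors in $\delta^*\fX$, such that $\mathcal C=\Omega\setminus\overline\Omega_0$ is a collar of $\partial\Omega$.

For small $X\in\fX$, let $\vartheta_X$ be the time-one flow. It is isometric near $\overline{\mathcal C}$, and $\vol(\vartheta_X\Omega)=\vol(\Omega)$. For small $Y\in W^{2,p}(\Omega)$ vanishing on $\partial\Omega$, let $e_Y(x)=\exp_xY(x)$. The tensor
\[
k=g-e_Y^*\vartheta_X^*\hg\in W^{1,p}(\Omega)
\]
depends smoothly on $(g,Y,X)$. We impose $k\perp\cG$, that is, $\delta k=0$ and $k\perp\delta^*\fX$. The linearization of these equations in $(Y,X)$ at $(\hg,0,0)$ has index zero, because the Dirichlet problem for the strongly elliptic operator $\delta\delta^*$ is uniquely solvable. It is injective, because $\delta^*(Y+X)\perp\cG$ forces $Y=X=0$. So for $g$ close to $\hg$ in $C^1$, the implicit function theorem gives a small solution $(Y,X)$. By elliptic regularity, $Y$ is smooth in $\Omega$.

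Let $g$ be supported in $K$. On $\mathcal C$ we then have
\begin{equation}\label{eq:collar}
k=\hg-e_Y^*\hg=-2\delta^*Y+N(Y,\nabla Y),
\end{equation}
where $N$ is smooth and vanishes to second order at $0$. As $Y$ is small in $C^1$ and vanishes on $\partial\Omega$, Korn's inequality gives
\begin{equation}\label{eq:korn}
\|Y\|_{H^1(\mathcal C)}\leq C\|k\| .
\end{equation}
If $k=0$, then $g=(\vartheta_X\circ e_Y)^*\hg$ on $\Omega$, and $Y=0$ on $\mathcal C$. If $M$ is complete, then $X$ is complete, since $|X|$ is constant along its flow lines outside $\Omega$. In that case the identity holds on all of $M$.

It remains to exclude a sequence of perturbations $g_j\to\hg$ in $C^1$, supported in $K$, with $\scal^{g_j}\geq n\sigma$ and $t_j=\|k_j\|>0$. Assume that such a sequence exists. We pass to subsequences without further mention.

{\bf Step 2: Restoring compact support.}
Let $\zeta\in C^\infty(\overline\Omega)$ vanish near $\overline\Omega_0$. By \eqref{eq:collar} and $\delta k_j=0$, we have on $\mathcal C$
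\[
|\delta\delta^*Y_j|\leq o(1)(|Y_j|+|\nabla Y_j|+|\nabla^2Y_j|).
\]
The Dirichlet estimate $\|\zeta Y_j\|_{H^2}\leq C\|\delta\delta^*(\zeta Y_j)\|$ and \eqref{eq:korn} show that $\zeta Y_j/t_j$ is bounded in $H^2$, for every such $\zeta$. Hence $\zeta\delta\delta^*Y_j/t_j\to0$ in $L^2$. Applying the estimate to differences and using Rellich's theorem, we see that $\zeta Y_j/t_j$ converges in $H^2$.

Take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline\Omega_0$. Let $Z\in H^1_\Omega$ be the limit of $2(1-\chi)Y_j/t_j$, and put
\[
\phi_j=\vartheta_{X_j}\circ e_{\chi Y_j},\qquad k_j'=g_j-\phi_j^*\hg .
\]
Then $k_j'$ is smooth and supported in $\supp\chi$, and by \eqref{eq:collar},
\begin{equation}\label{eq:cutoff}
(k_j'-k_j)/t_j\to\delta^*Z\quad\text{in }H^1(\Omega).
\end{equation}
Let $h_j=(\phi_j)_*k_j'$, extended by zero. The metric $\hg+h_j$ equals $(\phi_j)_*g_j$ on $\phi_j(\Omega)$. So it is a volume-preserving perturbation with scalar curvature at least $n\sigma$, supported in a fixed compact subset of $\Omega$. Also $h_j\to0$ in $C^0$.

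The connections of $\phi_j^*\hg$ and $\hg$ differ by a tensor which tends to zero in $L^p$. Multiplication by it has norm $o(1)$ as a map $H^1\to L^2$. Moreover $(\phi_j)_*$ converges strongly to the identity on $L^2$. Thus \eqref{eq:cutoff} gives
\begin{equation}\label{eq:div}
\|h_j\|\leq Ct_j,\qquad\|\delta h_j-t_j\delta\delta^*Z\|=o(t_j+\|h_j\|_{H^1}).
\end{equation}

{\bf Step 3: Compactness.}
Let $\rho_j\geq0$ be the left side of \eqref{eq:taylor1} for $h_j$. For $f\in\cK_+$ we have $F_f(\hg+h_j)=\int f\rho_j\geq0$. So \eqref{eq:taylor2} gives
\begin{equation}\label{eq:sign}
Q_f(h_j)\leq o(\|h_j\|_{H^1}^2),\qquad\|\rho_j\|_{L^1}\leq C\|h_j\|_{H^1}^2 .
\end{equation}
Testing \eqref{eq:taylor1} with $\tau_j=\tr h_j$, which tends to zero uniformly, we get
\begin{equation}\label{eq:trace}
\|d\tau_j\|^2+(\delta h_j,d\tau_j)-\sigma\|\tau_j\|^2=o(\|h_j\|_{H^1}^2).
\end{equation}
With \eqref{eq:div}, this gives $\|\delta h_j\|+\|d\tau_j\|\leq Ct_j+o(\|h_j\|_{H^1})$. Inserting this in \eqref{eq:Q} and \eqref{eq:sign} for $f=1$, we obtain $\|h_j\|_{H^1}\leq Ct_j$.

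So $h_j/t_j$ converges, weakly in $H^1$ and strongly in $L^2$, to a tensor $h$ with compact support in $\Omega$. The terms $\rho_j,e_1,e_2$ in \eqref{eq:taylor1} are $O(t_j^2)$ in $L^1$, so $Lh=0$. The volume constraint gives $\int\tr h=0$.

By \eqref{eq:div}, $\delta h_j/t_j\to\delta h$ strongly. Comparing \eqref{eq:trace} with the identity $(Lh,\tr h)=0$ shows that $\|d\tau_j\|/t_j\to\|d\tr h\|$. So $d\tau_j/t_j$ converges strongly too. All terms of \eqref{eq:Q} therefore converge, except possibly $\int f|\nabla h_j|^2/t_j^2$, which is lower semicontinuous. Hence $Q_f(h)\leq0$ for all $f\in\cK_+$.

Finally, \eqref{eq:cutoff} shows that $k_j/t_j\to h-\delta^*Z$ in $L^2(\Omega)$. This limit is a unit vector orthogonal to $\cG$. Since $\delta^*Z\in\cG$, we conclude that $h\notin\cG$.

{\bf Step 4: Conclusion.}
By Proposition \ref{prop:null} and (T), $h=\delta^*X$ for a field $X$ on $M$. This field is Killing outside $\supp h$, and $\int\delta X=-\int\tr h=0$. So $h\in\cG$, a contradiction.
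\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Statement (iv) clearly implies (ii) and (iii). Suppose that (i) fails. Then Theorem \ref{thm:prescribe} with $\rho\geq0$, $\rho\not\equiv0$, shows that (ii) fails, and with $\rho=0$ it shows that (iii) fails. Under (T), the implication (i)$\Rightarrow$(iv) is Theorem \ref{thm:rigid}.
\end{proof}

\section{Stability of complete manifolds}

On a complete manifold, a wave equation for an operator of Laplace type has a unique solution for given compactly supported data. The solution is smooth if the data are, and it has compact support at each time \cite{Ch}. We use this in place of the TT-decomposition, which does not preserve supports. For a compactly supported tensor $h$, let $h(t)$ be the solution of
\[
\ddot h+\Delta_Eh=0,\qquad h(0)=h,\quad\dot h(0)=0 .
\]
By the commutation rules, $h(t)$ is a TT-tensor if $h$ is.

\begin{prop}\label{prop:wave}
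Let $(M,\hg)$ be complete, possibly compact, with $\sigma\leq0$ and $\mu_1\geq0$. Then every $h\in C_c^\infty(S^2M)$ satisfies $(\Delta_Eh,h)\geq0$. If $Lh=0$, then also $Q_1(h)\geq0$.
\end{prop}

\begin{proof}
Call $h$ \emph{tame} if $\|h(t)\|$ grows at most polynomially. TT-tensors are tame, since $\|\dot h\|^2+(\Delta_Eh,h)$ is conserved and $\mu_1\geq0$. Tensors $u\hg$ are tame, since $\Delta-2\sigma\geq0$. If $h=\delta^*X$ with $X$ compactly supported, then $h(t)=\delta^*X(t)$, where $X(t)$ solves the wave equation for $\nabla^*\nabla-\sigma$. Its energy bounds $\|\nabla X(t)\|$, so $h$ is tame. Finally, if $k=(\Delta_E-c)h$ is tame for a constant $c\geq0$, then so is $h$, because $\ddot h+ch=-k(t)$.

If $Lh=0$, then $\Delta_Eh=Ph+2\delta^*\beta h$ is tame, and hence so is $h$. For arbitrary $h$, \eqref{eq:Theta} now shows that $((n-1)\Delta_E+(n-2)\sigma)h$ is tame. As $\sigma\leq0$, every $h$ is tame.

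We conclude with the classical convexity argument for energy principles \cite{LMP}. Let $A$ be formally self-adjoint, and let $u(t)$ be a smooth compactly supported solution of $\ddot u+Au=0$ with $u(0)=h$ and $\dot u(0)=0$. Suppose that $E=(Ah,h)<0$. Then $I=\|u\|^2$ satisfies $I''=4\|\dot u\|^2-2E$, and so
\[
II''-(I')^2\geq-2EI>0 .
\]
Thus $\log I$ is strictly convex with derivative zero at $0$, and $I$ grows exponentially. Taking $A=\Delta_E$ proves the first claim. If $Lh=0$, take $A=P$ and
\[
u(t)=h-\int_0^t(t-s)(Ph)(s)\,ds .
\]
Since $P=\Delta_E$ on the TT-tensors $(Ph)(s)$, we have $Pu=(Ph)(t)=-\ddot u$. The norm of $u$ grows polynomially, so $Q_1(h)=(Ph,h)\geq0$.
\end{proof}

The converse requires a study of the complete manifolds with a nonconstant potential in $\cK_+$. For the stability of warped products with closed fibers, compare \cite{Kr17}.

\begin{prop}\label{prop:converse}
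A complete noncompact Einstein manifold with $\mu_1<0$ is not statically stable.
\end{prop}

\begin{proof}
This is clear if $\cK_+$ consists of constants, so let $f\in\cK_+$ be nonconstant. By Myers' theorem, $\sigma\leq0$. Flat manifolds have $\mu_1\geq0$, and hyperbolic manifolds have $\mu_1\geq n-2$ by Koiso's Bochner formula \cite[Section 12.H]{Be}. So $M$ is neither flat nor hyperbolic. We use two cases of Tashiro's classification \cite[Theorem 2]{Ta}. A complete manifold with a solution of $\nabla^2u=\hg$ is Euclidean space. If it has a nonzero solution of $\nabla^2u=u\hg$ with a critical point, it is hyperbolic space.

If $\sigma=0$, then $\theta$ in \eqref{eq:hess} is constant, and so it is zero. Then $f$ is linear along geodesics and nonnegative, hence constant. We may therefore assume $\sigma=-(n-1)$.

Now $f$ differs by a constant from a function $u$ with $\nabla^2u=u\hg$, and $u^2-|du|^2$ is constant. Along a geodesic tangent to $\nabla u$ we have $u=u_0\cosh t+|du_0|\sinh t$. This is bounded below and has no critical point, so $u=|du|>0$. Then $r=\log u$ satisfies $|dr|=1$ and $\nabla^2r=\hg-dr^2$. Hence
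\[
M=\R\times N,\qquad\hg=dr^2+e^{2r}g_0,
\]
with $g_0$ complete and Ricci-flat. The sum of two nonproportional functions $u$ of this kind would satisfy $u>|du|$, which has been excluded. So every element of $\cK_+$ has the form $a_0+a_1e^r$ with $a_0,a_1\geq0$. Also $n\geq5$, since otherwise $g_0$ is flat and $\hg$ is hyperbolic.

Suppose that $g_0$ is linearly stable, and let $h$ be a compactly supported TT-tensor on $M$. Let $b$ and $c$ be the restrictions of $h(\partial_r,\cdot)$ and $h$ to the slices, and let $D$ be the connection of the slices. In an orthonormal frame of the slices which is parallel along $\partial_r$,
\[
\nabla_ih_{jk}=D_ic_{jk}+\delta_{ij}b_k+\delta_{ik}b_j,\qquad D_ic_{ik}=-\partial_rb_k-nb_k .
\]
The volume element is $e^{(n-1)r}dr\,dV^{g_0}$, so integration by parts in $r$ gives
\[
\int\sum|\nabla_ih_{jk}|^2=\int\big(|Dc|^2+4b_kD_ic_{ik}+2n|b|^2\big)=\|Dc\|^2-2\|b\|^2 .
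\]
The Gauss equation gives $\ip{\Ro h}{h}=|h|^2+\ip{\Ro^Dc}{c}$. Proposition \ref{prop:wave} for the slices gives $\|Dc\|^2\geq2(\Ro^Dc,c)$. Using $2|b|^2\leq|h|^2$ and Hardy's inequality in $r$, we get
\[
(\Delta_Eh,h)\geq\|\nabla_{\partial_r}h\|^2-3\|h\|^2\geq\Big(\frac{(n-1)^2}4-3\Big)\|h\|^2\geq0 .
\]
This contradicts $\mu_1<0$.

So $N$ carries a compactly supported TT-tensor $k$ with $(\Delta_Ek,k)_{g_0}<0$. For $\psi\in C_c^\infty(\R)$, the tensor $h=\psi(r)e^{2r}k$ is TT, and for $f\in\{1,e^r\}$ formula \eqref{eq:Q} gives
\[
Q_f(h)=\int_\R f\big((\psi')^2\|k\|_{g_0}^2+e^{-2r}\psi^2(\Delta_Ek,k)_{g_0}\big)e^{(n-1)r}\,dr .
\]
Both values are negative once a fixed $\psi\neq0$ is translated far enough towards $r=-\infty$.
\end{proof}

\begin{prop}\label{prop:strict}
If $(M,\hg)$ is complete with $\sigma<0$ and $\mu_1>0$, then (T) holds.
\end{prop}

\begin{proof}
Let $h$ be smooth, compactly supported and locally trivial. Then $Lh=0$ and $\Delta_Eh=2\delta^*\beta h$. So $(z(t),h)$ is constant in $t$ for every compactly supported TT-distribution $z$.

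If $z$ is smooth, then $v(t)=\int_0^tz(s)\,ds$ solves the wave equation with data $(0,z)$. Conservation of energy gives $\mu_1\|v(t)\|^2\leq\|z\|^2$. As $(v(t),h)=t(z,h)$, we get $(z,h)=0$. The same holds for a distribution $z$. Indeed, for $\psi\in C_c^\infty(\R)$ of integral one, $\int\psi(t)z(t)\,dt$ is smooth by elliptic regularity and has the same pairing with $h$.

Let $\Omega$ be a domain. By Korn's inequality, $\delta^*H^1(\Omega)$ is closed in $L^2(\Omega)$. Write $h|_\Omega=\delta^*X+w$ with $w$ orthogonal to this space. The extension of $w$ by zero is divergence-free, so $\Theta^*w$ is a TT-distribution. Therefore
\[
0=(\Theta^*w,h)=(w,\Theta h)=(n-2)\sigma(w,h)=(n-2)\sigma\|w\|^2 .
\]
So $h$ is trivial on every domain. Along an exhaustion, its primitives form finite-dimensional affine spaces with injective restriction maps. These maps are eventually bijective, which gives a primitive on $M$.
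\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete} and Corollary \ref{cor:complete}]
By Proposition \ref{prop:wave}, (i) implies (ii) and (iii). The implication (iii)$\Rightarrow$(i) is trivial, and (ii)$\Rightarrow$(i) is Proposition \ref{prop:converse}. Condition (T) follows from Propositions \ref{prop:T} and \ref{prop:strict}. For $\sigma=0$ the same arguments apply in the setting of Remark \ref{rem:free}. The corollary now follows from Theorems \ref{thm:open} and \ref{thm:rigid}.
\end{proof}

\section{Construction of the counterexamples}

\subsection{Linearly stable manifolds which are not rigid}

We start with a branched double cover of the plane and rotate its two sheets in opposite directions. Let $\Sigma=\C\setminus\{0,\pm1\}$, with the flat metric pulled back by $w\mapsto\zeta=w+1/w$. This map is a connected double cover of $\C\setminus\{\pm2\}$. Let $g_0$ be the flat product metric on $\Sigma\times\R^{n-2}$.

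\begin{lem}\label{lem:flat}
On $(\Sigma\times\R^{n-2},g_0)$ there is an $h\in\cZ$ with $Q_1(h)<0$.
\end{lem}

\begin{proof}
Call an object on $\Sigma$ odd if the deck transformation reverses its sign. An odd function in $C_c^\infty(\Sigma)$ has integral zero. Since $\Sigma$ is connected, it is the divergence of a compactly supported vector field, which can be chosen odd. It is likewise a curl.

Over $|\zeta|>2$ the cover has two sheets, on which we put $s=1$ and $s=-1$. Let $\eta:\C\to[0,1]$ be smooth, with $\eta=0$ for $|\zeta|\leq3$ and $\eta=1$ for $|\zeta|\geq4$. Write $\zeta=x+iy$. Adding a compactly supported odd field to $s\eta(x\partial_y-y\partial_x)$, we obtain an odd field $Y$ with $\curl Y=2s\eta$. The tensor $k=\delta^*Y$ is odd and compactly supported. With $\tau=\tr k$,
\[
|k|^2-\tau^2=\tfrac12(\curl Y)^2-2\det\nabla Y .
\]
For large $R$, Stokes' theorem shows that the integral of $\det\nabla Y$ over the preimage of $\{|\zeta|<R\}$ is $2\pi R^2$. Hence
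\begin{equation}\label{eq:negative}
\int_\Sigma(|k|^2-\tau^2)=-4\int_\C(1-\eta^2)<0 .
\end{equation}

Write $\tau$ as the divergence of an odd field, and do the same for the two components of that field. After symmetrizing, we get $\pi\in C_c^\infty(S^2\Sigma)$ with $\delta\delta\pi=\tau$. Put $k_1=\pi-\frac1{n-1}(\tr\pi)g_0$. For $\psi\in C_c^\infty(\R^{n-2})$ we have $L(\psi k)=\tau\Delta\psi$ and $L(\psi k_1)=\tau\psi$. So the odd tensor
\[
h=\psi k-(\Delta\psi)k_1
\]
lies in $\cZ$. As $k$ is trivial, $Pk=0$, and \eqref{eq:Q} gives
\[
Q_1(\psi k)=\|d\psi\|^2\int_\Sigma(|k|^2-\tau^2).
\]
Take $\psi(z)=\epsilon^{(n-2)/2}\psi_0(\epsilon z)$ with $\psi_0\neq0$. Then $\|P(\psi k)\|=O(\epsilon)$ and $\|(\Delta\psi)k_1\|_{H^1}=O(\epsilon^2)$. By \eqref{eq:negative}, $Q_1(h)=-c\epsilon^2+O(\epsilon^3)$ with $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Let $W$ be spanned by $n+3$ translates of the tensor in Lemma \ref{lem:flat} with disjoint supports. Then $Q_1$ is negative definite on $W$. In $\Sigma\times\R^{n-2}$, choose a large domain $\Omega$ containing these supports, and a domain $M\supset\overline\Omega$. Fix $p\in N$ and let $\iota:\overline M\to\R^n=T_pN$ be the map $(w,z)\mapsto(\zeta,z)$. The Einstein metrics
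\[
g_\epsilon=\epsilon^{-2}(\exp_p\circ\,\epsilon\iota)^*g_N
\]
converge smoothly to $g_0$ on $\overline M$ as $\epsilon\to0$. They satisfy (A), and their potentials are constant. Their curvature is $O(\epsilon^2)$, while the first Dirichlet eigenvalue and the first nonzero Neumann eigenvalue have positive limits. So for small $\epsilon>0$, assumption (B) holds, and $\mu_1>0$ by Kato's inequality.

Let $S$ and $\cY^{-1}$ be defined by $g_0$, and let $\bL_\epsilon$ be defined by $g_\epsilon$. Let $\Pi$ be a bounded projection of $H^{-1}_\Omega\times\R$ onto $\cY^{-1}$. Its kernel has dimension at most $n+2$. The operator $\Pi\bL_\epsilon S$ tends to the identity in norm, so
\[
I_\epsilon=1-S(\Pi\bL_\epsilon S)^{-1}\Pi\bL_\epsilon:W\to H^1_\Omega
\]
tends to the inclusion. Now $\bL_\epsilon I_\epsilon$ takes values in $\ker\Pi$, and so it vanishes on some $w\neq0$. For small $\epsilon$, the form $Q_1$ of $g_\epsilon$ is negative on $I_\epsilon w$. By Corollary \ref{cor:density}, $(M,g_\epsilon)$ is not statically stable. By Theorem \ref{thm:open} it is not SCR. All these properties are invariant under scaling, so $\epsilon^2g_\epsilon$ is the required metric.
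\end{proof}

\subsection{Rigid cones which are linearly unstable}

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
Let $n=p+q+1\in\{7,8,9\}$ and $\hg=dr^2+r^2(g_1+g_2)$, where $g_1,g_2$ are round metrics with Einstein constant $n-2$. The instability is known \cite{HHS}. Indeed, for the TT-tensor $\psi(r)r^2(qg_1-pg_2)$, the form $Q_1$ is a positive multiple of
\[
\int_0^\infty\big((\psi')^2-2(n-2)r^{-2}\psi^2\big)r^{n-1}\,dr,
\]
and $2(n-2)$ exceeds the sharp Hardy constant $(n-2)^2/4$.

The cone is simply connected, so (T) holds. It suffices to show that $Q_f\geq0$ on $\cZ$ for the potential $f=r^2$. Let $\mathcal H$ be the space of tensors with $k\in L^2$ and $r\nabla k\in L^2$. Cutting off on dyadic annuli shows that $C_c^\infty$ is dense in $\mathcal H$. The form \eqref{eq:Q} is continuous on $\mathcal H$, and Hardy's inequality reads
\begin{equation}\label{eq:hardy}
\|r\nabla k\|^2\geq\frac{n^2}4\|k\|^2 .
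\end{equation}

Let $h\in\cZ$. By the Lax--Milgram lemma there is a solution of $\nabla^*\nabla Y=2\beta h$ with $Y/r$ and $\nabla Y$ in $L^2$. Elliptic estimates on dyadic annuli give $r\nabla^2Y\in L^2$. So $k=h-\delta^*Y\in\mathcal H$, with $\beta k=0$ and $Lk=0$. These equations imply that $\tau=\tr k$ is harmonic. Testing with $r^2\tau$ gives
\[
0=\|r\,d\tau\|^2-n\|\tau\|^2\geq\Big(\frac{n^2}4-n\Big)\|\tau\|^2 .
\]
Hence $k$ is a TT-tensor. If $Y_j$ are dyadic cutoffs of $Y$, then $h-\delta^*Y_j\to k$ in $\mathcal H$, and $Q_f(h-\delta^*Y_j)=Q_f(h)$ by Lemma \ref{lem:second}. Thus $Q_f(h)=Q_f(k)$.

The largest eigenvalue of $\Ro$ on the link is $n-2$. The Gauss equation then gives $\ip{\Ro k}{k}\leq(n-1)r^{-2}|k|^2$ on the cone. By \eqref{eq:Q} and \eqref{eq:hardy},
\[
Q_f(k)=\int r^2\big(|\nabla k|^2-2\ip{\Ro k}{k}\big)\geq\Big(\frac{n^2}4-2(n-1)\Big)\|k\|^2,
\]
which is nonnegative for $n\geq7$.
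\end{proof}

\subsection{The topological condition cannot be omitted}

Let $(\Sigma,\gamma)$ be a connected surface of curvature one, and let $S^2$ be the unit sphere with coordinate functions $x_1,x_2,x_3$. Then $\Sigma\times S^2$ is Einstein with $\sigma=1$, and its potentials are constant. The group $O(3)$ acts on the second factor. The invariant tensors are $h=k+u\,g_{S^2}$, with $k$ and $u$ defined on $\Sigma$. The form $Q_1$ of a surface vanishes by the Gauss--Bonnet theorem, so \eqref{eq:LP} and \eqref{eq:Q} give
\[
Lh=L_\gamma k+2(\Delta-1)u,\qquad Q_1(h)=-8\pi\int_\Sigma\big(2uL_\gamma k+|du|^2\big).
\]
In particular,
\begin{equation}\label{eq:invariant}
Q_1(h)=8\pi\int_\Sigma\big(3|du|^2-4u^2\big)\qquad\text{if }Lh=0 .
\end{equation}
Locally, $\ker L_\gamma^*$ is spanned by $x_1,x_2,x_3$. If $x_i$ is globally defined on $\Sigma$, then $Lh=0$ forces $\int ux_i=0$. We construct a manifold which is stable only because of these constraints, and then remove one of them by changing the holonomy.

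\begin{proof}[Proof of Theorem \ref{thm:examples}(c)]
{\bf Step 1: A stable cap.}
Let $D_*\subset S^2$ be the cap about the north pole with first Dirichlet eigenvalue $4/3$. It is larger than a hemisphere. By Green's formula, its first eigenfunction is not orthogonal to $x_3$. By continuity, there are concentric caps $D_*\Subset D\Subset D'$ such that the integral in \eqref{eq:invariant} is nonnegative for all $u\in C_c^\infty(D')$ orthogonal to $x_3$. It is negative for some rotationally symmetric $u_0\in C_c^\infty(D)$.

We claim that $D'\times S^2$ is statically stable. The invariant tensors have just been treated, so let $h\in\cZ$ have $O(3)$-average zero. On $S^2\times S^2$, the number $4/3$ is not an eigenvalue of $\Delta$. So $h$ is the sum of a trivial tensor and a TT-tensor of average zero \cite[Lemma 4.57]{Be}. The operator $\Ro$ is the identity on the parallel subbundle spanned by the metrics of the factors, and it is nonpositive on the complement. As $\Delta\geq2$ on functions of average zero, $Q_1(h)\geq0$.

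{\bf Step 2: Adding a thin handle.}
Choose two arcs $c_1,c_2$ of small circles in $S^2\setminus D$, which meet $\partial D$ transversally at interlaced endpoints. Attach to $D'$ two disjoint bands, immersed in $S^2$ along these arcs. This gives an immersed punctured torus $\Sigma_0$. Let $\Sigma_j\Subset\Sigma_0$, $j\geq1$, be connected open neighborhoods shrinking to $\Gamma=\overline D\cup c_1\cup c_2$. We claim that some $\Sigma_j\times S^2$ is statically stable.

Otherwise there are $h_j\in\cZ$, supported in $\Sigma_j\times S^2$, with $Q_1(h_j)<0$. We may assume that each $h_j$ lies in one isotypic component for $O(3)$. Such a component is built from spherical harmonics $y$ of some eigenvalue $\lambda$. It is either \emph{even}, built from $y$, $dy$ and $\nabla^2y$, or \emph{odd}, built from $\eta=*dy$ and $\delta^*\eta$. Modulo $\delta^*C_c^\infty$, an odd tensor is an orthogonal sum of tensors $\alpha\otimes\eta+\eta\otimes\alpha$, with $\alpha$ a one-form on $\Sigma_0$. For these, \eqref{eq:Q} gives
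\[
Q_1=2\|\eta\|^2\big(\|d\alpha\|^2+(\lambda-2)\|\alpha\|^2\big)\geq0 .
\]
So $h_j$ is even.

Take a domain $\Omega$ in $\Sigma_0\times S^2$ containing $\overline\Sigma_1\times S^2$. Let $\cG'$ be spanned by $\delta^*H^1_\Omega$ and the locally trivial tensors in $C_c^\infty(\Omega)$. The first space has finite codimension in $\cG'$, since $H^1_c(\Omega)$ with Killing coefficients is finite-dimensional. Let $k_j$ be the component of $h_j$ orthogonal to $\cG'$. It is nonzero because $Ph_j\neq0$, and we scale $h_j$ so that $\|k_j\|=1$. Then $\delta k_j=0$, and on a fixed collar $k_j=-2\delta^*Y_j$ with $Y_j=0$ on $\partial\Omega$.

Steps 2 and 3 of the proof of Theorem \ref{thm:rigid} now apply to $k_j'=k_j+2\delta^*((1-\chi)Y_j)$, with no diffeomorphisms and no error terms. They give a limit $h\in H^1$ with compact support in $\Omega$, such that $Lh=0$, $Q_1(h)\leq0$ and $h\notin\cG'$. By \eqref{eq:smoothing}, $h$ is not locally trivial. Since $Pk_j'=Ph_j$, the TT-distribution $Ph\in H^{-1}$ is even and supported in $\Gamma\times S^2$.

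Near the hypersurface $H=(c_i\setminus\overline D)\times S^2$, an $H^{-1}$-distribution supported on $H$ is a single layer. Let $\varpi$ be the density of the layer $Ph$, and let $s$ be arc length on $c_i$. Testing $\delta Ph=0$ with fields which vanish on $H$ shows that $\varpi$ is tangential. Testing with normal fields gives $\varpi(\partial_s,\partial_s)=0$, because $c_i$ has nonzero geodesic curvature. Testing with tangential fields shows that $\varpi$ is divergence-free on $H$. So $\varpi(\partial_s,\cdot)$ is coclosed along $S^2$. Being even, it is also closed along $S^2$, and so it vanishes. What remains of $\varpi$ is TT along $S^2$ and vanishes too.

Thus $Ph=0$ on the connected set $(\Sigma_0\setminus\overline D)\times S^2$. By Lemma \ref{lem:continuation}, $h$ is locally trivial there. All local Killing fields are pulled back from $S^2\times S^2$. So the monodromy of a primitive of $h$ along a loop depends only on the homology class of the loop. It vanishes around the puncture. That loop is homologous in $\Sigma_0\setminus\overline D$ to the core of the annulus $D'\setminus\overline D$, so $h$ is trivial over this annulus.

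Cutting off a primitive there, we write $h=h'+h''$, where $h'$ has compact support in $D'\times S^2$ and $h''$ is locally trivial. Then $Lh'=0$ and $Q_1(h')=Q_1(h)\leq0$. As $\sigma\neq0$, also $\int\tr h'=0$. By Step 1 and Proposition \ref{prop:null}, $h'$ is locally trivial. Then so is $h$, a contradiction. Fix $\Sigma=\Sigma_j$ such that $\Sigma\times S^2$ is statically stable.

{\bf Step 3: Changing the holonomy.}
Let $\iota:\Sigma\to S^2$ be the immersion, and let $R_t$ be the rotation by the angle $t$ about the $x_1$-axis. Choose a nonseparating annulus in $\Sigma$, and a function $\chi$ on it which is $0$ near one boundary circle and $1$ near the other. Define $\gamma_t$ as the pullback of the round metric by $R_{t\chi}\circ\iota$ on the annulus, and as $\gamma$ elsewhere. These metrics have curvature one and converge smoothly to $\gamma$. By the Gauss--Bonnet theorem they have the same area.

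Fix a domain in $\Sigma$ which contains $\overline D$, the annulus, and a loop crossing the annulus once. For small $t\neq0$, the kernel of $L_{\gamma_t}^*$ on this domain is spanned by $x_1$. Since $\int u_0x_1=0$, there are $u_t\in C_c^\infty(D)$ converging to $u_0$ which are $\gamma_t$-orthogonal to $x_1$. The two-dimensional version of Proposition \ref{prop:inverse} gives a smooth $k_t$, supported in the closure of the domain, with $L_{\gamma_t}k_t=-2(\Delta^{\gamma_t}-1)u_t$.

By \eqref{eq:invariant}, the metric $\gamma_t+g_{S^2}$ is not statically stable. Theorem \ref{thm:prescribe} gives arbitrarily small perturbations of it, supported in a compact set independent of $t$, with $\scal\geq4$ and $\scal\not\equiv4$. These are also perturbations of $\gamma+g_{S^2}$. Letting $t\to0$ shows that $\Sigma\times S^2$ is not SCR.
\end{proof}

\begin{thebibliography}{IMOT25}

\bibitem[Bes87]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

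\bibitem[BS00]{BS} J. F. Bonnans and A. Shapiro, \emph{Perturbation analysis of optimization problems}, Springer, 2000.

\bibitem[BM11]{BM} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of geodesic balls in $S^n$}, J. Differential Geom. 88 (2011).

\bibitem[BMN11]{BMN} S. Brendle, F. C. Marques, and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).

\bibitem[CG71]{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem[Che73]{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).

\bibitem[CEM13]{CEM} J. Corvino, M. Eichmair, and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013).

\bibitem[CM10]{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010).

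\bibitem[DK24]{DK} M. Dahl and K. Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, Math. Ann. 388 (2024). Numbering as in arXiv:2109.09556.

\bibitem[Del12]{De12} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations 37 (2012).

\bibitem[Del23]{De23} E. Delay, \emph{Une machine \`a tenseurs TT sur les vari\'et\'es d'Einstein}, C. R. Math. 361 (2023).

\bibitem[Del26]{De26} E. Delay, \emph{Compactly supported instability of Riemannian Schwarzschild--Tangherlini metrics}, arXiv:2610.13507.

\bibitem[GW26]{GW} L. Gong and J. Wei, \emph{Sharp local scalar-curvature rigidity of spherical caps}, arXiv:2610.29579.

\bibitem[HHS14]{HHS} S. Hall, R. Haslhofer, and M. Siepmann, \emph{The stability inequality for Ricci-flat cones}, J. Geom. Anal. 24 (2014).

\bibitem[IMOT25]{IMOT} P. Isett, Y. Mao, S.-J. Oh, and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

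\bibitem[Jou26]{Jo} R. Jouttij\"arvi, \emph{On the stability of Einstein manifolds with boundary}, arXiv:2607.05002.

\bibitem[Kr\"o17]{Kr17} K. Kr\"oncke, \emph{Stable and unstable Einstein warped products}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Kr\"o25]{Kr25} K. Kr\"oncke, \emph{Ricci flow and the scalar curvature rigidity of Einstein manifolds}, arXiv:2510.24529.

\bibitem[KY23]{KY} K. Kr\"oncke and L. Yudowitz, \emph{Dynamical stability and instability of Poincar\'e--Einstein manifolds}, arXiv:2312.13011.

\bibitem[LMP65]{LMP} G. Laval, C. Mercier, and R. Pellat, \emph{Necessity of the energy principles for magnetostatic stability}, Nuclear Fusion 5 (1965).

\bibitem[MT12]{MT} P. Miao and L.-F. Tam, \emph{Scalar curvature rigidity with a volume constraint}, Comm. Anal. Geom. 20 (2012).

\bibitem[Nom60]{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960).

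\bibitem[QY16]{QY} J. Qing and W. Yuan, \emph{On scalar curvature rigidity of vacuum static spaces}, Math. Ann. 365 (2016).

\bibitem[Sor01]{So} C. Sormani, \emph{On loops representing elements of the fundamental group of a complete manifold with nonnegative Ricci curvature}, Indiana Univ. Math. J. 50 (2001).

\bibitem[Tas65]{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965).

\bibitem[Yua16]{Yu} W. Yuan, \emph{Volume comparison with respect to scalar curvature}, arXiv:1609.08849.

\end{thebibliography}

\end{document}
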